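# Homology classes of embedded Lagrangian submanifolds

Claude

*Autonomous unpublished manuscript*

We determine which rational homology classes of a compact Kähler manifold $M$ of complex dimension $n\ge3$ are carried by embedded oriented Lagrangian submanifolds. The class of such a submanifold is annihilated by the symplectic class and by the odd Chern classes. Theorem 2 in Section 4 says that there is no other condition: a positive multiple of every such class is represented by one closed connected embedded spin Lagrangian. If the canonical bundle is trivial, the Lagrangian can be taken with Maslov class zero. Thus every primitive middle-dimensional class of a Calabi–Yau manifold, or of a symplectic torus, has a multiple which is the class of an embedded graded Lagrangian. This answers the Lagrangian analogue of the Hodge problem for $n\ge 3$. The statement is false for $n=2$.

For immersions, the h-principle of Gromov and Lees [G], [L] turns the question into one of homotopy theory. The difficulty is to remove double points. The surgery of Lalonde–Sikorav and Polterovich [P] preserves an orientation when $n$ is odd, so the ungraded statement for odd $n$ is within reach of classical tools. When $n$ is even, it preserves an orientation only at double points of one sign. In any dimension it preserves a grading only at double points of index $1$ or $n-1$ [Se]. Our Theorem 1 removes a double point of any index inside an arbitrarily small ball, keeping the grading and the spin structure. It holds in every symplectic manifold of dimension at least 6.

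The proof rests on Murphy's loose Legendrians [M] and on the embedding theorem of Eliashberg and Murphy [EMu]. The closest earlier result known to us is due to Ekholm, Eliashberg, Murphy and Smith [EEMS]. They used that theorem and one surgery to embed $S^1\times S^2$ in $\mathbb C^3$ with Maslov class zero. Our Proposition 1 carries out their three-dimensional surgery in a family, along a clean self-intersection (for such surgeries see [MW]). The preprint [O] claimed an embedded representative, graded modulo 4, for a particular class on a 16-dimensional torus. It was withdrawn because of a sign error, and we do not use it.

Section 1 recalls gradings, surgery and the h-principle, and shows how to cancel the self-intersection number of a graded immersion. In Section 2 we construct a loose Legendrian sphere with an embedded graded filling. Section 3 combines this filling with the theorem of Eliashberg and Murphy to obtain the local model for the surgery, Proposition 2. The main theorems are proved in Section 4. In Section 5 a flat torus shows that $n\ge3$ is necessary. It also shows that the classes we realize need not be combinations of special Lagrangian cycles.

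*Remark.* We do not claim that our Lagrangians are unobstructed in the sense of Floer theory, nor that they satisfy the further cohomological conditions required in [O]. No statement about algebraic cycles follows from them.

## 1. Gradings and double points.

Let $(M,\omega)$ be a symplectic manifold of dimension $2n$, with a compatible almost complex structure $J$. Suppose that a nowhere vanishing $(n,0)$-form $\Omega$ is given. A *grading* of a Lagrangian immersion $f:L\to M$ is a continuous function $\theta:L\to\mathbb R$ such that $e^{-i\theta}f^*\Omega$ is real. This real form orients $L$. A grading exists if and only if the Maslov class vanishes. On a connected $L$ it is then unique up to $\pi\mathbb Z$.

Gradings are transported uniquely along Lagrangian regular homotopies and along homotopies of $(J,\Omega)$. In a contractible Darboux chart we may therefore compute with the standard $J$ and $\Omega=dz_1\wedge\dots\wedge dz_n$.

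Let $\Pi,\Pi'\subset\mathbb C^n$ be transverse Lagrangian planes with gradings $\theta,\theta'$. In suitable unitary coordinates, $\Pi=\mathbb R^n$ and $\Pi'=\prod_j e^{i\varphi_j}\mathbb R$ with $0<\varphi_j<\pi$. The *index* $\mu(\Pi,\Pi')\in\mathbb Z$ is defined by
$$\theta'-\theta=\sum_j\varphi_j-\pi\,\mu(\Pi,\Pi').$$
It is constant in continuous families of transverse graded pairs. Let $C_k$ denote the union $\mathbb R^n\cup i\mathbb R^n$, graded by $0$ on the first plane and by $n\pi/2-k\pi$ on the second. Its index is $k$. Up to a common shift of gradings, a transverse double point of a graded immersion looks like some $C_k$ in a Darboux chart.

**Lemma 1.1** ([P], [Se]). *There is an embedded graded Lagrangian in $\mathbb C^n$, diffeomorphic to $\mathbb R\times S^{n-1}$, which coincides with $C_1$ outside a given ball about $0$.*

*Proof.* Let $\gamma\subset\mathbb C-\{0\}$ be the curve which comes in along $\mathbb R_{>0}$, rounds the corner convexly near $0$, and leaves along $i\mathbb R_{>0}$. Then $\gamma\cdot S^{n-1}$ is an embedded Lagrangian with phase $\arg\gamma'+(n-1)\arg\gamma$ modulo $\pi$. The total change of this phase is $-\pi/2+(n-1)\pi/2=n\pi/2-\pi$. ∎

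A *formal immersion* of an $n$-manifold $L$ is a pair $(f,\Phi)$ of a map $f:L\to M$ and a complex isomorphism $\Phi:TL\otimes\mathbb C\to f^*TM$. A Lagrangian immersion defines one through its differential. Gradings of formal immersions are defined as above, using $\Phi^*\Omega$. Let $\lambda=\frac12\sum(x_jdy_j-y_jdx_j)$ be the Liouville form on $\mathbb C^n$.

**Theorem G** ([G], [L]; see [EMi], Chapter 16).

1. *If $L$ is closed and $f^*[\omega]=0$, then $(f,\Phi)$ is homotopic through formal immersions to a Lagrangian immersion.*
2. *Let $M$ be $\mathbb C^n$ or $\mathbb C^n-\{0\}$. Suppose that, outside a compact subset of $L$, the pair $(f,\Phi)$ is given by an immersion with $f^*\lambda=0$. Then it is homotopic, with compact support, to a Lagrangian immersion $f'$ such that $f'^*\lambda$ is the differential of a compactly supported function.*

The second assertion is the relative h-principle for Legendrian immersions into $M\times\mathbb R$.

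**Lemma 1.2.** *Let $(f,\Phi)$ be a formal immersion of an oriented manifold $L$, and suppose $\Omega$ is given. Then there is a formal immersion $(f,\Phi')$ which admits a grading.*

*Proof.* Write $\Phi^*\Omega=u\cdot\mathrm{vol}$ with $u:L\to\mathbb C^\times$. The bundle $TL\otimes\mathbb C$ has real rank $2n>n$, so it has a trivial complex line as a direct summand. Compose $\Phi$ with multiplication by $u^{-1}$ on that line. ∎

From now until the end of Section 4 we assume $n\ge3$. Let $f$ be a self-transverse immersion of an oriented $n$-manifold in $\mathbb C^n$ with finitely many double points. Its self-intersection number $I(f)$ is the signed number of double points if $n$ is even, and their number modulo 2 if $n$ is odd. It is invariant under compactly supported smooth regular homotopy.

**Lemma 1.3.** *Let $c\in\mathbb Z$ for $n$ even, or $c\in\mathbb Z/2$ for $n$ odd. There is a closed connected spin manifold $K$ with a self-transverse exact graded Lagrangian immersion $g:K\to\mathbb C^n$ such that $I(g)=c$.*

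*Proof.* Let $n$ be even. Connected sums of copies of $S^1\times S^{n-1}$ and $S^2\times S^{n-2}$ are stably parallelizable and realize every even Euler characteristic. Their complexified tangent bundles are trivial. So they have exact graded immersions by Lemma 1.2 and Theorem G. The normal bundle of a Lagrangian is isomorphic to its tangent bundle. Whitney's formula then gives $I(g)=\pm\chi(K)/2$, with a sign depending only on $n$.

Let $n$ be odd, and let $w_j:S^j\to\mathbb C^j$ be the Whitney immersion. It is exact and graded and has one double point; $w_1$ is the figure eight. For $c=1$ take $w_n$. For $c=0$ take a generic exact perturbation of $w_1\times w_{n-1}$. We check that this product is smoothly regularly homotopic to an embedding.

Let $\nu$ be a unit normal field of $w_1$. Let $\zeta$ be a function on $S^{n-1}$ separating the two preimages of the double point of $w_{n-1}$. Let $\rho$ be a function on $S^1$ equal to $0$ near one preimage of the crossing of $w_1$ and to $1$ near the other. The map
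$$(s,y)\mapsto\big(w_1(s)+\delta\,\zeta(y)\nu(s),\ w_{n-1}(y)+\rho(s)v\big)$$
is an embedding for $v\in\mathbb C^{n-1}$ large and then $\delta>0$ small. Turning on first $v$ and then $\delta$ gives the regular homotopy. ∎

Put $X=\mathbb C^n-\{0\}$. We call a Lagrangian immersion $f:W\to X$ *admissible* if:

- $W$ is connected, graded and spin;
- $f$ is proper and self-transverse, and $f^*\lambda$ is the differential of a compactly supported function;
- near $0$, it is an embedding onto the cone over a connected Legendrian $\Lambda\subset S^{2n-1}$;
- near infinity, it is an embedding onto $C_k$ for some $k$, compatibly with the gradings.

**Lemma 1.4.** *If there is an admissible immersion with given $\Lambda$ and $k$, then there is one with $I=0$.*

*Proof.* Let $f:W\to X$ be admissible, and take $g:K\to\mathbb C^n$ as in Lemma 1.3. Dilate and translate $g$ into a ball in which $f(W)$ is a single flat sheet. Arrange that $g$ meets this sheet transversally, in a non-empty set containing no double point of $g$. Since $g(K)$ can be translated off the sheet, the algebraic number of these intersections is zero.

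Choose one intersection point, shift the grading of $K$ so that its index is $1$, and apply Lemma 1.1. This gives a graded immersion of the spin manifold $W\#K$. The new part is attached to $W$ along one sphere, and $\lambda$ is exact on it. Hence the primitive extends, and the immersion is admissible.

Its self-intersection number is $I(f)+I(g)-\varepsilon$, where $\varepsilon$ is the contribution of a double point of index 1. As $\varepsilon$ depends only on $n$, we may choose $I(g)=\varepsilon-I(f)$. ∎

## 2. A graded filling of a loose sphere.

Put $m=n-1$. Give $J^1\mathbb R^m$ the coordinates $(x,y,z)$ and the contact form $dz-y\,dx$. Let $\Gamma$ be the Legendrian with front $z^2=x_1^3$. It has an upper and a lower branch $z=\pm x_1^{3/2}$ over $\{x_1>0\}$. The dilations
$$(x_1,x_2,\dots,x_m,z)\mapsto(c^2x_1,cx_2,\dots,cx_m,c^3z)$$
lift to contact maps which preserve $\Gamma$ and contract $J^1\mathbb R^m$ to a point of $\Gamma$. By Darboux's theorem, every Legendrian therefore has charts isomorphic to $(B,B\cap\Gamma)$, where $B$ is an arbitrarily large ball.

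Let $h$ be a function on $\{x_1>0\}$ which equals $2x_1^{3/2}$ outside a compact set, has $0$ as a regular value, and is negative somewhere. Replace the lower branch by $z=x_1^{3/2}-h(x)$. The result is an embedded Legendrian, the *stabilization* along the domain $\{h\le0\}$. Since $m\ge2$, a stabilization of a connected Legendrian is *loose* ([M]; [EMu], Section 2).

**Proposition 1.** *There are a loose Legendrian sphere $\Lambda\subset S^{2n-1}$ and a properly embedded connected graded spin Lagrangian $P\subset\mathbb C^n$ which coincides with the cone over $\Lambda$ outside a compact set. The sphere $\Lambda$ is Legendrian regularly homotopic to $\Lambda_0=\mathbb R^n\cap S^{2n-1}$.*

*Proof.* We first construct an immersed filling whose double locus is a torus of codimension 3. We then remove this torus by surgery.

Let $Q$ be the torus $T^{n-3}$, a point if $n=3$. It embeds in $\{x_1>0\}\subset\mathbb R^m$ with trivial normal bundle of rank 2. Fix a tubular neighbourhood
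$$N=\{(q,u)\in Q\times\mathbb R^2:\ |u|^2\le4\delta\}.$$
We arrange that near one point of $Q$ the coordinates $(q,u)$ are Euclidean coordinates of $\mathbb R^m$. Choose a smooth family of functions $h_s$, $s\in\mathbb R$, on $\{x_1>0\}$ with the following properties.

(a) $h_s=2x_1^{3/2}$ for $s\ll0$, and also outside a compact set independent of $s$.

(b) $h_s=|u|^2-s$ for $|u|^2\le2\delta$ and $|s|\le\delta/2$.

(c) $h_s$ and $d_xh_s$ vanish together only if $s=0$ and $x\in Q$.

(d) For $s\gg0$, the function $h_s$ is independent of $s$ and $\{h_s\le0\}=\{|u|^2\le\delta\}$.

To obtain it, first deform $2x_1^{3/2}$ linearly, with compact support, to a positive function $g$ equal to $|u|^2+\delta$ on $N$. Then use $g-(\sigma(s)+\delta)\beta$. Here $0\le\beta\le1$ is supported in $N$ and equals $1$ on $\{|u|^2\le2\delta\}$. The function $\sigma$ is non-decreasing from $-\delta$ to $\delta$, with $\sigma(s)=s$ for $|s|\le\delta/2$. The resulting function is positive wherever $\beta<1$, which gives (c).

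In a chart $B$ for $\Lambda_0$, the family $h_s$ defines a Legendrian regular homotopy from $\Lambda_0$ to a stabilization $\Lambda$. So $\Lambda$ is loose.

Identify the symplectization of $J^1\mathbb R^m$ with $T^*(\mathbb R^m\times\mathbb R_{>0})$, sending $(x,y,z,t)$ to the covector $ty\,dx+z\,dt$ at $(x,t)$. The cone over a branch $z=a(x)$ becomes the graph of $d(ta)$. The part lying over $B$ is identified with an open cone in $X$. For small $\epsilon>0$ put
$$H(x,t)=t\,h_{\epsilon\log t}(x),\qquad F_+=t\,x_1^{3/2},\qquad F_-=F_+-H .$$
In $\mathbb R^n$, which is the cone over $\Lambda_0$, keep the upper sheet $L_+=\operatorname{graph}dF_+$. Replace the lower sheet by $L_-=\operatorname{graph}dF_-$. We take $B$ large enough to contain this modification. We obtain a Lagrangian immersion $P_0$ of $\mathbb R^n$. It is flat near $0$ and equals the cone over $\Lambda$ near infinity. Being an immersed $\mathbb R^n$, it has a grading $\theta$.

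The double points of $P_0$ are the critical points of $H$. They satisfy $d_xh_s=0$ and $h_s+\epsilon\,\partial_sh_s=0$, with $s=\epsilon\log t$. By (a), (c), (d) and compactness, for small $\epsilon$ they lie in the region (b). There
$$H=t\,(|u|^2-\epsilon\log t).$$
The critical set is thus $Q\times\{u=0,\ t=e^{-1}\}$. The Hessian of $H$ in the three variables $(u,t)$ has eigenvalues
$$\kappa_1=\kappa_2=2t>0,\qquad \kappa_3=-\epsilon/t<0 .$$
Translate the fibres by $-dF_-$. Near the double locus, the two sheets become $Q\times D_-$ and $Q\times D_+$ in $T^*Q\times T^*\mathbb R^3$. Here $D_-$ is a disc in the zero section, and $D_+$ is a disc in the graph of $dH$. They meet transversally at one point.

We compute the index at that point. On the graph of $dF_\pm$ the grading has the form
$$\theta_\pm=\sum_j\arctan\big(j\text{-th eigenvalue of }\operatorname{Hess}F_\pm\big)+\pi m_\pm,\qquad m_\pm\in\mathbb Z .$$
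As $x_1\to0$, one eigenvalue of $\operatorname{Hess}F_\pm$ tends to $\pm\infty$, and the others tend to $0$. Continuity of $\theta$ across the cusp gives $\pi/2+\pi m_+=-\pi/2+\pi m_-$. Hence $m_+=m_--1$.

The translation by $-dF_-$ is joined to the identity through translations. These take graphs to graphs, so the integers $m_\pm$ do not change. Near the point of $Q$ where $(q,u)$ are Euclidean coordinates, we get
$$\theta_--\theta_+=\pi-\sum_{j=1}^3\arctan\kappa_j .$$
The angles from $D_+$ to $D_-$ are $\pi-\arctan\kappa_1$, $\pi-\arctan\kappa_2$ and $-\arctan\kappa_3$. Their sum is $2\pi-\sum_j\arctan\kappa_j$. Therefore
$$\mu(D_+,D_-)=1 .$$

Apply Lemma 1.1 to $D_+\cup D_-$ in a small ball of $T^*\mathbb R^3$, and multiply by $Q$. This replaces $Q\times(D_+\cup D_-)$ by an embedded $Q\times S^2\times[0,1]$. Let $P$ be the resulting connected embedded Lagrangian. The grading extends from one end of the new piece over the whole piece. At the other end it differs from $\theta$ by a constant, since $Q\times S^2$ is connected. This constant is zero by the computation of the index. So $P$ is graded, and in particular oriented.

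The sets $Q\times D_\pm$ lie over one tubular neighbourhood of $Q$ in the contractible base $\{x_1>0\}\times\mathbb R_{>0}$. The spin structure of $\mathbb R^n$ therefore induces the same spin structure on $Q$ from both sheets. Since the surgery is independent of $q\in Q$, the spin structure extends over the new piece. Proposition 1 is proved. ∎

*Remark.* For a double locus of codimension $d$, the same computation gives the index $d-2$. This is why we stabilize along a neighbourhood of a submanifold of codimension 2 in $\Lambda_0$.

## 3. Surgery in arbitrary index.

We use the following special case of the embedding theorem of Eliashberg and Murphy ([EMu], Section 2).

**Theorem EM.** *Let $n\ge3$, and let $f:W\to X$ be an admissible immersion with $\Lambda$ loose and $I(f)=0$. Then $f$ is joined to an embedding by a compactly supported Lagrangian regular homotopy.*

Their theorem concerns exact immersions of connected manifolds, with a loose negative end, into a simply connected Liouville manifold with a negative end. The symplectization $X$ of $S^{2n-1}$ is such a manifold. For $n=3$ they also require that $X-f(W)$ have infinite Gromov width. This holds here because $f(W)$ is a union of two planes near infinity.

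**Proposition 2.** *For every $k\in\mathbb Z$ there is a properly embedded connected graded spin Lagrangian $W_k\subset\mathbb C^n$ which coincides with $C_k$, as a graded Lagrangian, outside a compact set.*

*Proof.* Take $\Lambda$ and $P$ from Proposition 1. We first construct an admissible immersion with these $\Lambda$ and $k$.

The regular homotopy from $\Lambda$ to $\Lambda_0$ gives a formal immersion of $\mathbb R\times S^{n-1}$ in $X$. It is the cone over $\Lambda$ at the negative end and $\mathbb R^n$ at the positive end. The source is simply connected, so there is a grading, which we normalize to be $0$ at the positive end. Let
$$W=(\mathbb R\times S^{n-1})\ \#\ i\mathbb R^n$$
be the oriented connected sum, where $i\mathbb R^n$ is oriented as in $C_k$. It is a sphere with three points removed.

The given maps on the three ends extend to a map $W\to X$, since $X$ is $(2n-2)$-connected. The two summands come with trivializations of their complexified tangent bundles. These extend stably over the 1-handle whose attachment produces $W$. The map $U(n)\to U$ is $2n$-connected. We thus obtain a trivialization $\Phi$ of $TW\otimes\mathbb C$ which agrees with the given ones outside the neck.

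The grading of the first summand extends over $W$. On the second summand it differs from the grading of $C_k$ by $2\pi j$ for some $j\in\mathbb Z$. Multiply $\Phi$ by $\operatorname{diag}(e^{i\rho},1,\dots,1)$, where $\rho$ passes from $0$ to $-2\pi j$ along the neck. This leaves $\Phi$ unchanged outside the neck and removes the discrepancy. Theorem G (2), followed by a generic exact perturbation, now gives an admissible immersion.

By Lemma 1.4 we may replace it by one with $I=0$. By Theorem EM we may then assume that it is an embedding. The grading is transported along the homotopy and stays fixed on the ends.

The image of this embedding meets a small ball $B_r$ about $0$ exactly in the cone over $\Lambda$. For small $\eta>0$, the dilate $\eta P$ agrees with that cone outside $B_{r/2}$. Replace the part of the image in $B_r$ by $\eta P\cap B_r$, and call the result $W_k$. It is connected and embedded. Since $\Lambda$ is connected, the gradings match after shifting that of $P$. Since $\Lambda$ is simply connected, the spin structures match. ∎

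## 4. Main results.

**Theorem 1.** *Let $(M,\omega)$ be a symplectic manifold of dimension $2n\ge6$, and let $f:L\to M$ be a self-transverse Lagrangian immersion of a closed oriented manifold. Let $U$ be a neighbourhood of its double points. Then there is a closed embedded oriented Lagrangian $L'\subset M$ which coincides with $f(L)$ outside $U$ and satisfies*
$$[L']=f_*[L]\quad\text{in }H_n(M,\mathbb Z).$$
*If $L$ is connected, or spin, then so is $L'$. If $\Omega$ is given and the orientation of $L$ comes from a grading, then $L'$ can be chosen with a grading which agrees with that of $L$ outside $U$.*

*Proof.* Choose disjoint Darboux balls in $U$ about the double points, in which $f(L)$ is $\mathbb R^n\cup i\mathbb R^n$. In the graded case the two sheets form some $C_k$, up to a common shift. In the oriented case, choose in each ball gradings of the two sheets inducing their orientations.

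In each ball replace $C_k$ by a small dilate of $W_k$. The result $L'$ is embedded and inherits the orientation or grading. The gluing is along simply connected spheres, so a spin structure extends. Connectedness is preserved. The cycles $L'$ and $f(L)$ differ by cycles contained in balls, so they are homologous. ∎

**Corollary.** *Let $M$ be a simply connected symplectic 6-manifold. Every class in $H_3(M,\mathbb Z)$ is represented by a closed connected embedded oriented Lagrangian. If $c_1(M)=0$, the Lagrangian can be taken graded.*

*Proof.* By the Hurewicz theorem, the class is represented by a map $f:S^3\to M$. We have $f^*[\omega]=0$, and both $f^*TM$ and $TS^3\otimes\mathbb C$ are trivial. Theorem G gives a Lagrangian immersion, which has a grading whenever $\Omega$ exists. Make it self-transverse and apply Theorem 1. ∎

A manifold is called *formal* if its de Rham algebra is quasi-isomorphic to its real cohomology algebra. Compact Kähler manifolds are formal [DGMS]. Formality does not involve the symplectic form, so the next theorem applies to every symplectic form on such a manifold.

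**Theorem 2.** *Let $(M,\omega)$ be a closed connected formal symplectic manifold of dimension $2n\ge6$. For $\alpha\in H_n(M,\mathbb Q)$, the following conditions are equivalent.*

1. *A positive multiple of $\alpha$ is the class of a closed connected embedded spin Lagrangian.*
2. *$\alpha$ is a rational linear combination of classes of closed oriented immersed Lagrangians.*
3. *$[\omega]\cap\alpha=0$ and $c_{2j+1}(M)\cap\alpha=0$ for all $j\ge0$, in real homology.*

*If these conditions hold and $\Omega$ is given, the Lagrangian in (1) can be taken graded.*

*Proof.* Clearly (1) implies (2). For a Lagrangian immersion $f:L\to M$ we have $f^*\omega=0$ and $f^*TM\simeq TL\otimes\mathbb C$. The odd Chern classes of a complexification are torsion. So (2) implies (3) by the projection formula.

Assume (3). Write $[\omega]=\sum_{i=1}^ra_iw_i$ with $w_i\in H^2(M,\mathbb Z)$ and with real numbers $a_i$ linearly independent over $\mathbb Q$. Since $\alpha$ is rational, $w_i\cap\alpha=0$ for every $i$. Define $E$ by the homotopy pull-back square
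$$\begin{matrix}E&\longrightarrow&B\mathrm{Spin}\\ {\scriptstyle p}\downarrow&&\downarrow\\ M&\longrightarrow&BU\times(\mathbb{CP}^\infty)^r .\end{matrix}$$
The lower map classifies $TM$ and the $w_i$. The right map is complexification on the first factor and is constant on the others. Thus $E$ is connected and $p^*w_i=0$. It carries a stable spin bundle $\xi$ with $\xi\otimes\mathbb C$ stably isomorphic to $p^*TM$.

**Lemma 4.1.** *The kernel of $p^*:H^*(M,\mathbb Q)\to H^*(E,\mathbb Q)$ is the ideal generated by the $w_i$ and the $c_{2j+1}(M)$.*

*Proof.* It suffices to prove this over $\mathbb R$. The base of the right-hand map is simply connected, with polynomial cohomology. The cohomology of $B\mathrm{Spin}$ is its quotient by the generators $w_i$ and $c_{2j+1}$. A relative Sullivan model of this map is therefore obtained by adjoining exterior generators $v_i,y_j$ with $dv_i=w_i$ and $dy_j=c_{2j+1}$.

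By base change ([H], Chapter 20), a model of $E$ is $A(M)\otimes\bigwedge(v_i,y_j)$. Here $A(M)$ is the de Rham algebra, and $dv_i$, $dy_j$ are closed forms representing these classes. Up to isomorphism, this extension depends only on the cohomology classes of those forms. It also preserves quasi-isomorphisms of the base algebra.

By formality we may thus replace $A(M)$ by $H^*(M,\mathbb R)$. The result is the Koszul complex of the elements $w_i$ and $c_{2j+1}(M)$. Its cohomology is graded by exterior degree. The part of exterior degree zero is the quotient of $H^*(M,\mathbb R)$ by the stated ideal. ∎

We return to the proof of Theorem 2. By (3) and Lemma 4.1, $\alpha$ pairs to zero with the kernel of $p^*$ in degree $n$. Hence $\alpha=p_*\tilde\alpha$ for some $\tilde\alpha\in H_n(E,\mathbb Q)$.

Consider closed $n$-manifolds $L$ with a map $g:L\to E$ and a stable isomorphism $TL\simeq g^*\xi$. By the Pontryagin–Thom construction, their bordism group is the $n$-th homotopy group of the Thom spectrum of $-\xi$. By Serre's finiteness theorem and the Thom isomorphism, the map $(L,g)\mapsto g_*[L]$ identifies this group, tensored with $\mathbb Q$, with $H_n(E,\mathbb Q)$. So a positive multiple of $\tilde\alpha$ equals $g_*[L]$ for some such pair. As $E$ is connected, we may make $L$ connected by connected sums. It is spin because $\xi$ is.

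Put $f=p\circ g$. Then $f^*[\omega]=0$, and $TL\otimes\mathbb C$ is stably isomorphic to $f^*TM$. Complex bundles of rank $n$ on an $n$-manifold are in the stable range, so these two bundles are isomorphic. This gives a formal immersion. If $\Omega$ is given, we make it graded by Lemma 1.2.

Theorem G (1) deforms it to a Lagrangian immersion, which we make self-transverse. Theorem 1 then gives (1), with a grading if $\Omega$ is given. Theorem 2 is proved. ∎

**Corollary.** *Let $M$ be a connected compact Kähler manifold of complex dimension $n\ge3$ with trivial canonical bundle, or a torus of real dimension $2n\ge6$ with a constant symplectic form. A class $\alpha\in H_n(M,\mathbb Q)$ has a positive multiple represented by a closed connected embedded graded spin Lagrangian if and only if it satisfies (3). For tori, and for Kähler manifolds with $n\le5$, this says just that $\alpha$ is primitive, that is, $[\omega]\cap\alpha=0$.*

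*Proof.* These manifolds are formal and admit $\Omega$. The Chern classes of a torus vanish. In the Kähler case $c_1=0$, and $c_{2j+1}\cap\alpha$ has negative degree if $j\ge1$ and $n\le5$. ∎

For Calabi–Yau manifolds of dimension $n\ge6$, the word "primitive" in the introduction is to be understood in the sense of (3), including the conditions on $c_3,c_5,\dots$.

## 5. Flat tori.

Let $n\ge2$, and let $T=\mathbb C^n/\mathbb Z[i]^n$. We identify its cohomology with the constant forms. Let $R$ be the rational plane spanned by the real and imaginary parts of $dz_1\wedge\dots\wedge dz_n$.

**Lemma 5.1.** *There is a constant real $(1,1)$-form $\omega$ of signature $(n-1,1)$ such that the rational $n$-forms $\beta$ with $\omega\wedge\beta=0$ are exactly the elements of $R$.*

*Proof.* Suppose $\beta\wedge dz_a\wedge d\bar z_b=0$ for all $a,b$. Then every monomial of $\beta$ contains all the $dz_a$ or all the $d\bar z_b$. For rational $\beta$ this means $\beta\in R$, and the converse is clear. So each rational $\beta\notin R$ is killed only by a proper linear subspace of the real $(1,1)$-forms. Choose $\omega$ of the given signature outside these countably many subspaces. ∎

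Choose complex linear coordinates $w_j$ in which
$$\omega=\frac i2\Big(\sum_{j<n}dw_j\wedge d\bar w_j-dw_n\wedge d\bar w_n\Big).$$
The coordinates $(w_1,\dots,w_{n-1},\bar w_n)$ define a second complex structure on $T$. For it, $\omega$ is a flat Kähler form with holomorphic volume form $\Omega=dw_1\wedge\dots\wedge dw_{n-1}\wedge d\bar w_n$. We orient $T$ by $\omega^n$.

**Proposition 3.**

1. *If $n=2$, every closed embedded oriented Lagrangian in $(T,\omega)$ is null-homologous, although there are non-zero primitive classes. Hence Theorem 2 fails for $n=2$.*
2. *If $n\ge3$, the flat Calabi–Yau manifold $(T,\omega,\Omega)$ contains a closed connected embedded graded spin Lagrangian with non-zero rational homology class. It contains no non-zero special Lagrangian integral cycle of any phase, even a singular one.*

*Proof.* The class of a Lagrangian integral cycle is primitive. By Lemma 5.1 it is Poincaré dual to some $\beta\in R$. We can write $\beta=\operatorname{Re}(c\,dw_1\wedge\dots\wedge dw_n)$ with $c\in\mathbb C$.

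(1) For $n=2$, the orientation by $\omega^2$ is opposite to the original complex orientation. Hence $\int_T\beta\wedge\beta<0$ unless $\beta=0$. A connected embedded oriented Lagrangian surface $L$ has self-intersection $-\chi(L)$. If its class were non-zero, it would therefore be a sphere. But a sphere in a torus is null-homologous.

(2) The first assertion is the Corollary of Theorem 2, applied to the dual of a non-zero element of $R$. For the second, note that $\Omega\wedge\beta=0$ for every $\beta\in R$. Thus $\Omega$ has period zero on every Lagrangian integral cycle. The volume of a special Lagrangian cycle is the absolute value of this period, so the cycle is zero. ∎
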